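\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{${\cal C}^{1,\beta}$ regularity for degenerate fully nonlinear Dirichlet
problems: the admissible domains and the optimal exponent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{rema}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\MM}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\pf}[1]{\par\medskip\noindent{\em #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

Building on the interior estimate of Imbert and Silvestre \cite{IS}, Birindelli and
Demengel \cite{BD} showed that, in a bounded $\CC^2$ domain $\Omega\subset\R^N$, the
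viscosity solutions of
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
|\nabla u|^\alpha\,(F(D^2u)+h(x)\cdot\nabla u)=f&\mbox{in }\Omega\\
u=\varphi&\mbox{on }\pO
\end{array}\right.
\end{equation}
satisfy, for some $\beta>0$,
\begin{equation}\label{est}
\|u\|_{\CC^{1,\beta}(\Ob)}\le C\Big(\|\varphi\|_{\CC^{1,\beta_o}}+|u|_\infty
+|f|_\infty^{\frac1{1+\alpha}}\Big).
\end{equation}
In their theorem $\alpha\ge0$, $F$ is uniformly elliptic and $-h$ is monotone.

Both the exponent and the domain have since been improved. Put $\bb=\frac1{1+\alpha}$,
and let $\beta_F$ be the supremum of the $\gamma\in(0,1)$ for which the solutions of
$F(D^2v)=0$ in $B_1$ satisfy an estimate
$\|v\|_{\CC^{1,\gamma}(\overline B_{1/2})}\le C|v|_\infty$. One has
$\beta_F\ge\beta_*>0$, with $\beta_*$ depending only on the dimension and the
ellipticity, and $\beta_F=1$ when $F$ is convex or concave \cite{CC}. After the interior
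result of Ara\'ujo, Ricarte and Teixeira \cite{ART}, Ara\'ujo and Sirakov \cite{AS}
obtained (\ref{est}) in $\CC^2$ domains whenever $\beta\le\min(\beta_o,\bb)$ and
$\beta<\beta_F$. Li, Li and Wang \cite{LLW} reached $\CC^{1,\gamma}$ domains, as Lian
and Zhang \cite{LZ} had done for $\alpha=0$. See \cite{BO,DL,WJ} for other degeneracies
and lower order terms. To our knowledge the literature on (\ref{est}) for $\alpha>0$
does not allow corners, and so does not cover a cube. On the other hand convexity is not
enough, even for linear equations: in a convex domain the solutions are differentiable
at the boundary, but their gradient may be discontinuous, see \cite{LW,LiZ}.

Here we determine all the Lipschitz domains in which the theorem of \cite{BD} is true.
We then find the optimal exponent, for a given operator, in an arbitrary bounded open
set.

We assume that $N\ge2$ and that $f$ and $h$ are bounded and continuous; no monotonicity
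is required. Uniform ellipticity means that $F(0)=0$ and
$$\MM^-_{\lambda,\Lambda}(X-Y)\le F(X)-F(Y)\le\MM^+_{\lambda,\Lambda}(X-Y),$$
where $\MM^\pm=\MM^\pm_{\lambda,\Lambda}$ are the Pucci operators. For $t\ne0$, the
operator $F_t(X)=t^{-1}F(tX)$ has the same ellipticity constants. The datum $\varphi$
belongs to $\CC^{1,\beta_o}(\R^N)$, and $\CC^{1,\beta}(\Ob)$ is the space of
restrictions to $\Ob$ of functions of $\CC^{1,\beta}(\R^N)$, with the quotient norm. We
say that {\em (\ref{est}) holds} if it is satisfied by every solution $u\in\CC(\Ob)$ of
(\ref{pb}), with $C$ independent of $u,f,\varphi$ and depending on $h$ only through a
bound $H$ for $|h|_\infty$. We shall compare (\ref{pb}) with
\begin{equation}\label{hom}
F(D^2v)=0\ \mbox{ in }\Omega,\qquad v=\varphi\ \mbox{ on }\pO,\qquad v\in\CC(\Ob).
\end{equation}

Two numbers describe $\Omega$ near $y\in\pO$ at the scale $r$. The {\em concavity}
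$\kappa(y,r)$ is the least $\delta\in[0,1]$ such that, for some unit vector $e$,
\begin{equation}\label{in1}
\Omega\cap B_r(y)\subset\{x:\ (x-y)\cdot e\ge-\delta r\}.
\end{equation}
The {\em flatness} $b(y,r)$, of Reifenberg type, is the least $\delta\in[0,1]$ such
that, for some unit vector $e$, one has both (\ref{in1}) and
\begin{equation}\label{in2}
B_r(y)\cap\{x:\ (x-y)\cdot e>\delta r\}\subset\Omega.
\end{equation}
Write $\kappa_j(y)=\kappa(y,2^{-j})$ and $b_j(y)=b(y,2^{-j})$. The conditions on the
domain are the following.
\begin{itemize}
\item[(G1)] $\displaystyle\frac1n\sum_{j=1}^n\kappa_j(y)\to0$ as $n\to\infty$, uniformly
in $y\in\pO$.
\item[(G2)] There exist $\sigma\in(0,1)$ and $n_o$ such that, for each $y\in\pO$ and
each $n\ge n_o$,
$$b_n(y)\le2^{-\sigma n}\qquad\mbox{or}\qquad\frac1n\sum_{j=1}^nb_j(y)\ge\sigma.$$
\end{itemize}
The first says that $\Omega$ is convex on average over the scales. The second says that,
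at each scale, either the boundary is as flat as a $\CC^{1,\sigma}$ surface, or it is
far from flat at a fixed proportion of the larger scales.

\begin{theo}\label{th1}
Let $\Omega$ be a bounded Lipschitz domain, $\alpha\ge0$ and $\beta_o\in(0,1)$. The
following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ satisfies {\rm(G1)} and {\rm(G2)}.
\item[(ii)] For every uniformly elliptic $F$ there is $\beta>0$ such that (\ref{est})
holds.
\item[(iii)] For every uniformly elliptic $F$ and every $\varphi\in\CC_c^\infty(\R^N)$,
the solution of (\ref{hom}) is in $\CC^{1,\beta}(\Ob)$ for some $\beta>0$.
\end{itemize}
In (ii) one can take $\beta=\beta(N,\lambda,\Lambda,\alpha,\beta_o,\Omega)$. Condition
{\rm(G2)} follows as soon as (iii) is true for one operator $F$.
\end{theo}

Conditions (G1) and (G2) hold in convex polytopes, and in every domain which is locally
$\CC^{1,\gamma}$ diffeomorphic to one, such as a half ball or a cylinder. A $\CC^1$
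domain satisfies them if and only if it is $\CC^{1,\gamma}$ for some $\gamma>0$. In a
convex domain $\kappa=0$. Hence, if the harmonic functions with smooth data have
H\"older gradient in a convex domain, so do the solutions of all the problems
(\ref{pb}). This may fail for the intersection of two smooth uniformly convex domains.
These examples are discussed in Remark \ref{ex}.

The best exponent depends on $F$ as well as on $\Omega$, and is detected by barriers.
\begin{itemize}
\item[(B$_\beta$)] There is $K$ such that, for all $y\in\pO$ and $t\neq0$, some
$w\in\CC(\Ob)$ satisfies $F_t(D^2w)\le0$ in $\Omega$, $w\ge|x-y|^{1+\beta}$ on $\pO$,
and
$$b(y,r)\sup_{\Omega\cap B_r(y)}w\le Kr^{1+\beta}\qquad\mbox{for }0<r\le1.$$
\end{itemize}

\begin{theo}\label{th2}
Let $\Omega$ be any nonempty bounded open set, $F$ uniformly elliptic, $\alpha\ge0$ and
$\beta\in(0,1)$.

1. If $\beta\le\frac1{1+\alpha}$ and $\beta<\beta_F$, the following are equivalent.
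\begin{itemize}
\item[(a)] Condition {\rm(B$_\beta$)} is satisfied.
\item[(b)] Problem (\ref{hom}) is solvable for all $\varphi\in\CC^{1,\beta}(\R^N)$, and
$\|v\|_{\CC^{1,\beta}(\Ob)}\le C\|\varphi\|_{\CC^{1,\beta}}$.
\item[(c)] Problem (\ref{hom}) is solvable for all $\varphi\in\CC^{1,\beta}(\R^N)$, and
the estimate (\ref{est}) for the degenerate problem (\ref{pb}) holds with
$\beta_o=\beta$.
\end{itemize}

2. If $\beta>\frac1{1+\alpha}$, or $\beta>\beta_F$, or
$\beta=\beta_F=\frac1{1+\alpha}$, then (\ref{est}) fails, even for $h=0$ and
$\varphi=0$.
\end{theo}

The only case left undecided is $\beta=\beta_F<\frac1{1+\alpha}$, which does not occur
when $F$ is convex or concave. A $\CC^{1,\beta}$ domain satisfies (B$_\beta$) for every
$F$ (Remark \ref{smooth}), so Theorem \ref{th2} contains the global estimate of
\cite{AS} for (\ref{pb}). For the model operator in a polytope the answer is explicit.

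\begin{cor}\label{poly}
Let $\Omega$ be a convex polytope with largest dihedral angle $\omega$, let
$F(D^2u)=\Delta u$ and $\beta\in(0,1)$. Then (\ref{est}) holds with $\beta_o=\beta$ if
and only if
$$\beta\le\frac1{1+\alpha}\qquad\mbox{and}\qquad\beta<\frac\pi\omega-1.$$
\end{cor}

As in \cite{IS,BD} we use improvement of flatness, and as in \cite{LZ,LLW} we do not
straighten the boundary. The idea of testing a general domain with powers of $|x-y|$
appears in Aikawa's work \cite{A} on H\"older continuity of harmonic functions. Section
2 contains the compactness results. In Section 3 we show that $\CC^{1,\beta}$ regularity
follows from a bound on the {\em product} of the growth of the solution and the flatness
of the boundary. Sections 4 and 5 estimate this product. The necessity of (G1) is
obtained by letting $\Lambda/\lambda\to\infty$, a limit in which supersolutions become
locally concave.

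\section{Lipschitz and H\"older estimates for approximate solutions.}

We write $B_r^+=B_r\cap\{x_N>0\}$, and $d(x)$ for the distance to the boundary of the
open set under consideration. A constant is {\em universal} if it depends only on
$N,\lambda,\Lambda$. The functions $r\kappa(y,r)$ and $rb(y,r)$ are nondecreasing in
$r$. If $b(y,r)\le\frac14$, then $\Omega\cap B_r(y)$ and $B_r(y)\setminus\Omega$ both
contain a ball of radius $r/4$.

For $F(D^2v)=0$ we use freely the comparison principle for semicontinuous sub- and
supersolutions, solvability in smooth domains, stability and the Harnack inequality
\cite{CC,CIL}. Convex functions are subsolutions. We also need three facts in a half
ball. The first two are the boundary Lipschitz bound and the Hopf lemma, given by the
usual radial barriers and valid for semicontinuous functions. The third is due to
Silvestre and Sirakov \cite[Lemma 4.1]{SS}. The constants $C$ are universal.
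\begin{itemize}
\item[(F1)] If $\MM^+(D^2V)\ge0$ and $V\le1$ in $B_1^+$, and $V\le0$ on $\{x_N=0\}$,
then $V\le Cx_N$ in $B_{1/2}^+$.
\item[(F2)] If $\MM^-(D^2V)\le0$ and $V\ge0$ in $B_1^+$, and $V\ge1$ on a ball of radius
$\delta$ contained in $B^+_{1/2}$, then $V\ge c\,x_N$ in $B^+_{1/2}$, with
$c=c(\delta,N,\lambda,\Lambda)>0$.
\item[(F3)] If $F(D^2V)=0$ and $|V|\le1$ in $B_1^+$, and $V$ vanishes continuously on
$\{x_N=0\}$, then $|V-ax_N|\le C|x|^2$ in $B^+_{1/2}$ for some $|a|\le C$.
\end{itemize}

Dividing $u$ by twice the parenthesis in (\ref{est}), it is enough to bound {\em
normalized} solutions. These solve (\ref{pb}) for some $F_t$ in place of $F$, with
$$|u|,\ |f|,\ |\nabla\varphi|\le1,\qquad
|\nabla\varphi(x)-\nabla\varphi(z)|\le|x-z|^\gamma\ \mbox{ for all }
\gamma\in(0,\beta_o].$$
If $u$ is normalized, so is $-u$. For $y\in\pO$ we put
$$\ell_y(x)=\varphi(y)+\nabla\varphi(y)\cdot(x-y),\qquad
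S(y,r)=\sup_{\Omega\cap B_r(y)}|u-\ell_y|.$$
Then $S(y,1)\le3$, and $|u-\ell_y|\le|x-y|^{1+\gamma}$ on $\pO$ for $\gamma\le\beta_o$.

Let $\eps>0$. A continuous function $U$ is an {\em $\eps$-subsolution} for $F$ if there
is $P\in\R^N$ such that
$$F(D^2\phi(x))\ge-\eps(1+|\nabla\phi(x)|)$$
whenever $\phi\in\CC^2$, $U-\phi$ has a local maximum at $x$, and
$|\nabla\phi(x)-P|>\eps$. It is an {\em $\eps$-solution} if moreover, with the same $P$
and the same restriction, $F(D^2\phi)\le\eps(1+|\nabla\phi|)$ at local minima. The
following properties are immediate. If $U$ is an $\eps$-(sub)solution and
$s\le\min(1,A)$, then $U(x_o+sx)/A$ is one for $F_{A/s^2}$. The function $U-a\cdot x$ is
a $(1+|a|)\eps$-(sub)solution. The maximum of an $\eps$-subsolution and a constant is an
$\eps$-subsolution.

Let $u$ be normalized, with operator $F$, let $\ell$ be affine and $r,T>0$. Then
$U(x)=T^{-1}(u-\ell)(x_o+rx)$ is an $\eps$-solution for $F_{T/r^2}$, with
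\begin{equation}\label{scal}
\eps=Hr+\frac{Hr^2|\nabla\ell|+r^{1+\bb}}{T}.
\end{equation}
Indeed, take $P=-r\nabla\ell/T$ and $\eps'=r^{1+\bb}/T\le\eps$. Where
$|\nabla U-P|>\eps$ the equation gives, in the viscosity sense,
$$|F_{T/r^2}(D^2U)|\le Hr|\nabla U-P|+(\eps')^{1+\alpha}|\nabla U-P|^{-\alpha}
\le Hr|\nabla U|+Hr|P|+\eps'.$$

All the estimates below are independent of $P$. The first one uses the method of Ishii
and Lions \cite{IL}, as in \cite{IS,BD}.

\begin{lemme}\label{lip}
There are universal $\eps_o$ and $C$ such that every $\eps_o$-solution in $B_1$ with
$|U|\le1$ is $C$-Lipschitz in $B_{1/2}$.
\end{lemme}

\pf{Proof.} Let $\eps_o=\min(1,\lambda/12)$ and $L_o=300N\Lambda/\lambda$. Take $L=L_o$
if $|P|\ge3L_o$, and $L=16L_o$ otherwise. Then $|q-P|>\eps_o$ whenever
$L/4\le|q|\le2L$. The function $g(s)=s-\frac13s^{3/2}$ satisfies $\frac12\le g'\le1$ and
$g''\le-\frac14$ on $(0,\frac12]$. It suffices to prove that, for $x_o\in B_{1/2}$,
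$$U(x)-U(z)-Lg(|x-z|)-32|x-x_o|^2-32|z-x_o|^2\le0\quad\mbox{for }
x,z\in\overline B_{1/4}(x_o).$$
Otherwise the maximum is attained at interior points $x\ne z$. Let $e=(x-z)/|x-z|$ and
$$q_x=Lg'(|x-z|)e+64(x-x_o),\qquad q_z=Lg'(|x-z|)e-64(z-x_o).$$
Both vectors have norm in $[L/4,2L]$. By \cite[Theorem 3.2]{CIL} there are $X,Y$ with
$(q_x,X+64I)\in\bar J^{2,+}U(x)$, $(q_z,Y-64I)\in\bar J^{2,-}U(z)$ and
$$\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}+I,$$
where $Z$ is the Hessian of $Lg(|\cdot|)$ at $x-z$. Testing on $(\xi,\xi)$ and on
$(e,-e)$ gives $X-Y\le2I$ and $(X-Y)e\cdot e\le2-L$. Hence
$$-\tfrac12\lambda L\le-2\eps_o(1+2L)\le F(X+64I)-F(Y-64I)\le130N\Lambda-\lambda L,$$
which contradicts $L\ge L_o$.\fin

At the boundary we only need the following scale invariant property of an open set $G$.
\begin{itemize}
\item[(E)] There is $c_o\in(0,1)$ such that, for every $x\in G$, the set
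$B_{2d(x)}(x)\setminus G$ contains a ball of radius $c_od(x)$.
\end{itemize}

\begin{lemme}\label{hold}
There are $\eps_1,\mu,C>0$, depending only on $N,\lambda,\Lambda,c_o$, with the
following property. Let $G$ satisfy {\rm(E)}, $z\in\partial G$ and $0<s\le\min(1,A)$.
Let $U\in\CC(\overline G\cap B_s(z))$ be an $\eps_1$-subsolution in $G\cap B_s(z)$, with
$U\le A$ there and $U\le0$ on $\partial G\cap B_s(z)$. Then
$$U(x)\le CA\,(|x-z|/s)^\mu\qquad\mbox{in }G\cap B_s(z).$$
\end{lemme}

\pf{Proof.} By scaling and iteration it is enough to show, when $s=A=1$, that $U\le1-c$
in $G\cap B_{1/8}(z)$ for some $c\in(0,\frac12]$. Let $x_o$ be in this set, $d=d(x_o)$,
and let $B_{c_od}(\xi)$ be the ball given by (E). Then
$\overline B_{3d}(\xi)\subset B_1(z)$. After another rescaling we may assume that
$\xi=0$, $d=1$ and $|x_o|\le2$. For $k=N\Lambda/\lambda$, the function
$$\psi(x)=\frac{|x|^{-k}-3^{-k}}{c_o^{-k}-3^{-k}}$$
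satisfies $0\le\psi\le1$, $\MM^-(D^2\psi)\ge\eta$ and $\eta\le|\nabla\psi|\le1/\eta$ in
$\{c_o\le|x|\le3\}$, for some $\eta\in(0,1)$. Take $a=1$ if $|P|\le3\eta/4$, and
$a=\eta^2/2$ otherwise. In both cases $|a\nabla\psi+P|\ge\eta/4$ in this annulus.

We have $U\le1-a\psi$ on $\partial(G\cap B_3)$. If $\eps_1<\eta/4$, a positive maximum
of $U-(1-a\psi)$ in $G\cap B_3$ would give $-a\eta\ge-\eps_1(1+1/\eta)$. This is false
for $\eps_1$ small. So $U(x_o)\le1-a\psi(x_o)\le1-c$.\fin

\begin{cor}\label{exist}
If the bounded open set $\Omega$ satisfies {\rm(E)}, then (\ref{hom}) has a unique
solution for every $\varphi\in\CC(\R^N)$.
\end{cor}

\pf{Proof.} Exhaust $\Omega$ by smooth open sets $\Omega_k\subset\subset\Omega$. Let
$v_k$ be the solution in $\Omega_k$ with datum $\varphi$, extended by $\varphi$. Given
$z\in\pO$ and $\eta>0$, choose $s\le1$ such that $|\varphi-\varphi(z)|\le\eta$ in
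$B_s(z)$. Lemma \ref{hold}, applied to $(\pm(v_k-\varphi(z))-\eta)^+$, gives
$|v_k-\varphi(z)|\le\eta+C(|x-z|/s)^\mu$ in $\Omega\cap B_s(z)$. By Lemma \ref{lip} a
subsequence converges locally uniformly, and the limit solves (\ref{hom}). Uniqueness
follows by comparison.\fin

The next lemma removes the restriction on the gradient in the limit. It is a variant of
\cite[Lemma 6]{IS}. Note that operators with the same ellipticity constants converge
locally uniformly along a subsequence.

\begin{lemme}\label{stab}
Let $U_k$ be uniformly bounded $\eps_k$-subsolutions for $F_k$ in an open set, with
$\eps_k\to0$ and $F_k\to F_\infty$. Then the upper limit
$U^*(x)=\limsup_{k\to\infty,\,z\to x}U_k(z)$ satisfies $F_\infty(D^2U^*)\ge0$.
\end{lemme}

\pf{Proof.} Otherwise there is a quadratic polynomial $Q$ with $F_\infty(D^2Q)<0$ such
that $U^*-Q$ has a strict maximum over a closed ball $\overline B$ at its center. Along
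a subsequence, $\max_{\overline B}(U_k-Q)-\max_{\partial B}(U_k-Q)$ is bounded below by
a positive constant. The matrix $D^2Q$ has a unit eigenvector $e$ with eigenvalue
$-\eta<0$, so that
$$(\nabla Q(x)-P_k)\cdot e=-\eta\,(x\cdot e-a_k)\quad\mbox{for some }a_k\in\R.$$
For large $k$, the function $U_k-Q+2\eps_k|x\cdot e-a_k|$ attains its maximum at some
$x_k\in B$. Choose $\iota=\pm1$ with $\iota(x_k\cdot e-a_k)\ge0$, and let
$\phi=Q-2\eps_k\iota(x\cdot e-a_k)$. Then $U_k-\phi$ has a maximum at $x_k$, and
$|(\nabla\phi(x_k)-P_k)\cdot e|\ge2\eps_k$. Therefore $F_k(D^2Q)\ge-C\eps_k$, a
contradiction.\fin

We end the section with an elementary link between gradients and flatness.

\begin{lemme}\label{grad}
Let $y\in\pO$ and $g\in\CC^1(B_r(y))$, with $[\nabla g]_{\CC^\beta}\le K$. If $g\ge0$ in
$\Omega\cap B_r(y)$ and $g=0$ on $\pO\cap B_r(y)$, then
$|\nabla g(y)|\,b(y,r)\le Kr^\beta$.
\end{lemme}

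\pf{Proof.} Take $y=0$ and $q=\nabla g(0)$. We may assume $|q|>Kr^\beta$. Put $e=q/|q|$
and $\delta=Kr^\beta/|q|<1$. In $B_r$ we have $|g-q\cdot x|\le\delta r|q|$. This gives
(\ref{in1}), and shows that the convex set $D=B_r\cap\{x\cdot e>\delta r\}$ does not
meet $\pO$. Moreover $\partial_eg>0$ in $B_r$. So the half line of direction $e$ issued
from a point of $\Omega$ close to $0$ does not meet $\pO$ inside $B_r$, and it enters
$D$. Hence $D\subset\Omega$ and $b(0,r)\le\delta$.\fin

\section{A criterion for $\CC^{1,\beta}$ regularity up to the boundary.}

The positive parts of Theorems \ref{th1} and \ref{th2} both rest on the following
result.

\begin{theo}\label{crit}
Let $\Omega$ be a bounded open set satisfying {\rm(E)}, let
$0<\beta\le\min(\beta_o,\bb)$ and $\beta<\beta_F$. Let $u$ be a normalized solution such
that
\begin{equation}\label{prod}
S(y,r)\,\big(b(y,r)+Hr\big)\le Kr^{1+\beta}\qquad\mbox{for all }y\in\pO,\ 0<r\le1.
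\end{equation}
Then $\|u\|_{\CC^{1,\beta}(\Ob)}\le C$, where $C$ depends only on
$N,F,\beta,H,K,c_o$ and ${\rm diam}\,\Omega$.
\end{theo}

We need one improvement of flatness lemma in the interior and one at the boundary.

\begin{lemme}\label{fl1}
Let $0<\beta<\beta_F$. There are $\rho,\eps_2\in(0,\frac18)$ such that, if $U$ is an
$\eps_2$-solution in $B_1$ for some $F_t$ and $|U|\le1$, then
$|U-\ell|\le\rho^{1+\beta}$ in $B_\rho$ for some affine $\ell$.
\end{lemme}

\begin{lemme}\label{fl2}
Let $0<\beta<1$. There are $\theta,\eps_3\in(0,\frac18)$, depending only on
$N,\lambda,\Lambda,c_o,\beta$, with the following property. Let $G$ satisfy {\rm(E)} and
$$B_1\cap\{x_N>\eps_3\}\subset G\cap B_1\subset\{x_N\ge-\eps_3\}.$$
Let $U\in\CC(\overline G\cap B_1)$ be an $\eps_3$-solution in $G\cap B_1$ with
$|U|\le1$, and suppose that $|U-q\cdot x'|\le\eps_3$ on $\partial G\cap B_1$ for some
$q\in\R^{N-1}$. Then $|U-p\cdot x|\le\theta^{1+\beta}$ in $G\cap B_\theta$ for some
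$p\in\R^N$.
\end{lemme}

We first deduce the theorem from the two lemmas.

\pf{Proof of Theorem \ref{crit}.} {\bf Boundary points.} Let $y=0\in\pO$, and drop $y$
from the notation for $S$ and $b$. Put
$$E(r)=\min_{a\in\R^N}\ \sup_{\Omega\cap B_r}|u-\ell_y-a\cdot x|\ \le S(r).$$
We claim that, for $r_o$ small, $M$ large and $r\le r_o$,
\begin{equation}\label{step}
E(r)\le Mr^{1+\beta}\quad\Longrightarrow\quad E(\theta r)\le M(\theta r)^{1+\beta}.
\end{equation}
If $b(r)\ge\eps_3$, this follows from $E(\theta r)\le S(r)\le Kr^{1+\beta}/\eps_3$.
Suppose that $b(r)<\eps_3$, and choose the coordinates so that the corresponding
direction is $e_N$. Let $a$ realize $E(r)$. Then $|a\cdot x|\le2S(r)$ on a ball of
radius $r/4$, whence $|a|\le8S(r)/r$. By (\ref{prod}),
$$Hr^2|a|\le8Kr^{1+\beta},\qquad|a_Nx_N|\le8Kr^{1+\beta}\ \mbox{ on }\pO\cap B_r.$$
Consider
$$U(x)=\frac{(u-\ell_y)(rx)-ra\cdot x}{Mr^{1+\beta}},\qquad G=r^{-1}\Omega.$$
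By (\ref{scal}), $U$ is an $\eps$-solution with $\eps\le Hr_o+(H+8K+1)/M$. With
$q=-a'/(Mr^\beta)$ we have $|U-q\cdot x'|\le(1+8K)/M$ on $\partial G\cap B_1$. Thus
Lemma \ref{fl2} applies and gives (\ref{step}). Taking also $M\ge3r_o^{-1-\beta}$, we
obtain $E(r)\le Cr^{1+\beta}$ for all $r\le1$.

Let $a_r=0$ if $b(r)\ge\eps_3$, and let $a_r$ realize $E(r)$ otherwise. In both cases
$|u-\ell_y-a_r\cdot x|\le Cr^{1+\beta}$ in $\Omega\cap B_r$, and $|a_1|\le24$. Let
$s\in[r/2,r]$. Either $a_r=a_s=0$, or $b(s)\le2\eps_3$ and $\Omega\cap B_s$ contains a
ball of radius $s/4$. Hence $|a_r-a_s|\le Cr^\beta$, and $a_r$ converges to some $a_0$,
with $|a_r-a_0|\le Cr^\beta$. The affine function $L_y=\ell_y+a_0\cdot(x-y)$ satisfies
\begin{equation}\label{tay}
|u(x)-L_y(x)|\le C|x-y|^{1+\beta}\ \mbox{ in }\Ob,\qquad|\nabla L_y|\le C,
\end{equation}
and, for $r\le1$,
\begin{equation}\label{corner}
b(y,r)\ge\eps_3\quad\Longrightarrow\quad|\nabla L_y-\nabla\varphi(y)|\le Cr^\beta.
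\end{equation}

{\bf Interior points.} Let $z\in\Omega$, let $y$ be a nearest point of $\pO$, and put
$r_k=\rho^k\min(d(z),\bar r)$, with $\bar r\le1$ to be fixed. We construct affine
functions $l_k$ with $|u-l_k|\le M'r_k^{1+\beta}$ in $B_{r_k}(z)$. By (\ref{tay}) we can
take $l_0=L_y$, with $M'\ge|\nabla L_y|$ large depending on $\bar r$. If
$l_0,\dots,l_k$ have been found, then
$|\nabla l_{i+1}-\nabla l_i|\le2M'r_i^\beta/\rho$ for $i<k$, so that
$|\nabla l_k|\le C(\rho,\beta)M'$. By (\ref{scal}), the function
$(u-l_k)(z+r_kx)/(M'r_k^{1+\beta})$ is an $\eps$-solution with
$$\eps\le H\bar r+C(\rho,\beta)H\bar r^{1-\beta}+1/M'.$$
This is at most $\eps_2$ if $\bar r$ is small and $M'$ is large, and then Lemma
\ref{fl1} provides $l_{k+1}$. The limit $L_z$ of the $l_k$ satisfies
$|u-L_z|\le C|x-z|^{1+\beta}$ in $B_{r_0}(z)$, and
\begin{equation}\label{near}
|L_z(z)-L_y(z)|\le Cd(z)^{1+\beta},\qquad|\nabla L_z-\nabla L_y|\le Cd(z)^\beta.
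\end{equation}
Since $d(z)\le Cr_0$, it follows that (\ref{tay}) holds with $z$ in place of $y$.

{\bf Conclusion.} Let $z_1,z_2\in\Ob$ with $0<s=|z_1-z_2|\le1$. We show that
$|\nabla L_{z_1}-\nabla L_{z_2}|\le Cs^\beta$. If $\Omega\cap B_{3s}(z_1)$ contains a
ball of radius $s/4$, this follows from (\ref{tay}). Otherwise $d(z_i)<s/4$, and nearest
boundary points $y_i$ satisfy $b(y_i,s)>\frac14$. The inequality then follows from
(\ref{near}), (\ref{corner}) and the regularity of $\varphi$. Together with (\ref{tay}),
it is the hypothesis of Whitney's extension theorem \cite[Ch.~VI, Theorem 4]{St}, which
extends $u$ to $\R^N$ with $\CC^{1,\beta}$ norm at most $C$.\fin

\pf{Proof of Lemma \ref{fl1}.} Fix $\gamma\in(\beta,\beta_F)$. There is $K$, independent
of $t$, such that every solution of $F_t(D^2V)=0$ in $B_{1/2}$ with $|V|\le1$ satisfies
$\|V\|_{\CC^{1,\gamma}(\overline B_{1/4})}\le K$. Choose $\rho$ with
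$K\rho^{1+\gamma}\le\frac12\rho^{1+\beta}$. Suppose that the conclusion fails for
$\frac1k$-solutions $U_k$, with operators $F_{t_k}$. By Lemmas \ref{lip} and \ref{stab},
along a subsequence $F_{t_k}\to F_\infty$ and $U_k\to V$ locally uniformly, with
$F_\infty(D^2V)=0$. Let $V_k$ solve $F_{t_k}(D^2V_k)=0$ in $B_{1/2}$, with $V_k=V$ on
$\partial B_{1/2}$. By stability and uniqueness $V_k\to V$. So $V$ is within
$\frac12\rho^{1+\beta}$ of an affine function in $B_\rho$, a contradiction for large
$k$.\fin

\pf{Proof of Lemma \ref{fl2}.} If $q\ne0$, the vertical line through $(q/(2|q|),0)$
meets $\partial G\cap B_1$. Hence $|q|\le3$, and we may replace $U$ by $U-q\cdot x'$,
which is a $4\eps_3$-solution bounded by $4$. Consider a sequence $U_k$, $G_k$ of such
functions and sets with $\eps_3=1/k$. Lemma \ref{hold}, applied to $\pm U_k-1/k$, gives
for large $k$
$$|U_k(x)|\le1/k+C(|x_N|+1/k)^\mu\qquad\mbox{in }G_k\cap B_{1/2}.$$
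By Lemmas \ref{lip} and \ref{stab}, a subsequence converges locally uniformly in $B_1^+$
to a solution $V$ of an equation $F_\infty(D^2V)=0$, and $|V|\le Cx_N^\mu$ in
$B_{1/2}^+$. By (F3), $|V-ax_N|\le C_1|x|^2$ in $B^+_{1/4}$, with $C_1$ universal. Using
the displayed inequality near $\{x_N=0\}$, we get along the subsequence
$$\limsup_k\ \sup_{G_k\cap B_\theta}|U_k-ax_N|\le C_1\theta^2.$$
So, if $\theta$ is chosen with $C_1\theta^2<\theta^{1+\beta}$, there is no sequence of
counterexamples.\fin

\section{Proof of Theorem \ref{th1}.}

Since $\Omega$ is a bounded Lipschitz domain, there is $c_o>0$ such that
\begin{equation}\label{cork}
B_s(z)\setminus\Omega\mbox{ contains a ball of radius }c_os,\quad
\mbox{for all }z\notin\Omega,\ s>0.
\end{equation}
In particular (E) holds and (\ref{hom}) is solvable. Its solutions solve (\ref{pb}) with
$f=0$ and $h=0$, so (ii) implies (iii).

\bigskip
\noindent{\bf (i) implies (ii).} This implication uses the Lipschitz character of
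$\Omega$ only through (\ref{cork}). Put $\gamma=\min(\beta_o,\bb)$ and, for a given
$y\in\pO$,
$$\nu(n)=\#\{j:\ 1\le j\le n,\ b_j(y)>\sigma/2\}.$$
The next lemma shows that each scale at which the boundary is not flat reduces the slope
of the solution by a fixed factor. A similar mechanism is used for convex domains in
\cite{LW}.

\begin{lemme}\label{up}
There are a universal $C_o\ge1$ and $\tau\in(0,\gamma]$, depending only on
$N,\lambda,\Lambda,\gamma,\sigma,c_o$, such that for every integer $m\ge3$ there is
$\delta\in(0,1)$ with the following property. If $u$ is normalized, $y\in\pO$,
$r=2^{-n}\le\delta$ and $\kappa_n(y)\le\delta$, then
$$S(y,2^{-m}r)\le C_o\,2^{-m-\tau(\nu(n+m)-\nu(n))}\,
\max\big(S(y,r),\,r^{1+\gamma}/\delta\big).$$
\end{lemme}

Let us admit it for the moment. Set $\beta=\min(\tau\sigma/4,\beta_*/2)$, fix $m\ge3$
with $2C_o\le2^{\beta m}$, and put
$$T_i=\max\big(S(y,2^{-mi}),\,2^{-mi(1+\gamma)}/\delta\big).$$
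Since $\tau\le\gamma$, the lemma gives
\begin{equation}\label{rec}
T_{i+1}\le C_o\,2^{-m-\tau(\nu(mi+m)-\nu(mi))}\,T_i
\end{equation}
unless $2^{-mi}>\delta$ or $\kappa_{mi}(y)>\delta$. For these exceptional indices we
still have $T_{i+1}\le T_i$, so (\ref{rec}) holds with an additional factor $2^{2m}$. By
(G1) the number of exceptional indices $i<k$ is $o(k)$, uniformly in $y$. The product of
the additional factors is thus at most $C2^k$, and
$T_k\le C(2C_o)^k2^{-mk-\tau\nu(mk)}$. Consequently
$$S(y,2^{-n})\le C\,2^{-(1-\beta)n-\tau\nu(n)}\qquad\mbox{for all }n\ge0.$$
Let $n\ge n_o$. In the first case of (G2), $b_n(y)\le2^{-2\beta n}$. In the second,
$\sigma n\le\nu(n)+\sigma n/2$, so that $\tau\nu(n)\ge2\beta n$. In both cases
$$S(y,2^{-n})\,\big(b_n(y)+H2^{-n}\big)\le C2^{-(1+\beta)n}.$$
Since $S(y,r)$ and $rb(y,r)$ are nondecreasing, (\ref{prod}) follows, and Theorem
\ref{crit} gives (ii).

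\pf{Proof of Lemma \ref{up}.} The constants $C_o$ and $\tau$ will be determined below,
independently of $m$. Suppose that the statement fails for $\delta=1/k$, with $u_k$,
$y_k$ and $r_k=2^{-n_k}$. Let $A_k$ be the maximum on its right hand side, and
$$U_k(x)=A_k^{-1}(u_k-\ell_{y_k})(y_k+r_kx),\qquad G_k=r_k^{-1}(\Omega-y_k).$$
After a rotation, $G_k\cap B_1\subset\{x_N\ge-1/k\}$. Along a subsequence the set
$J=\{1\le j\le m:\ b_{n_k+j}(y_k)>\sigma/2\}$ does not depend on $k$. Changing the sign
of $u_k$ if necessary, we have
\begin{equation}\label{abs}
\sup_{G_k\cap B_{2^{-m}}}U_k>C_o\,2^{-m-\tau\#J}.
\end{equation}
By (\ref{scal}), $U_k$ is a $\frac{2H+1}k$-subsolution for $\MM^+$. Moreover $U_k\le1$
in $G_k\cap B_1$ and $U_k\le1/k$ on $\partial G_k\cap B_1$. So $V_k=(U_k-1/k)^+$,
extended by $0$, is a $\frac{2H+1}k$-subsolution in $B_1$. By Lemma \ref{stab} its upper
limit $V$ satisfies $\MM^+(D^2V)\ge0$, and $0\le V\le1$. By Lemma \ref{hold}, $V=0$ on
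$B_1\cap\{x_N\le0\}$.

For $j\ge3$ let $a_j$ be the least constant such that $V\le a_jx_N$ in $B^+_{2^{2-j}}$.
The sequence $(a_j)$ is nonincreasing, and $a_3\le C_1$ by (F1), with $C_1\ge1$
universal. Let $j\in J$, $j\ge3$. For large $k$, the inclusion (\ref{in1}) holds for
$G_k$ at the origin with radius $2^{-j}$, direction $e_N$ and parameter $\sigma/2$.
Hence (\ref{in2}) does not hold: some point of $B_{2^{-j}}\setminus G_k$ has
$x_N>\sigma2^{-j-1}$. By (\ref{cork}), $B^+_{2^{1-j}}\setminus G_k$ contains a ball of
radius $c_o\sigma2^{-j-1}$. We may assume that the subsequence was chosen so that these
balls converge. Then $V=0$ in the limit ball, and
$a_jx_N-V\ge a_jc_o\sigma2^{-j-2}$ in the concentric ball of half the radius. Applying
(F2) to $a_jx_N-V$ in $B^+_{2^{2-j}}$, we find $a_{j+1}\le2^{-\tau}a_j$, with
$\tau\in(0,\gamma]$ as in the statement.

It follows that $V\le4C_12^{-m-\tau\#J}$ on $\overline B_{2^{-m}}$. For $C_o=5C_1$ this
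contradicts (\ref{abs}).\fin

\bigskip
\noindent{\bf (iii) implies (i).} Fix two nonnegative functions of $\CC_c^\infty(\R^N)$
with disjoint supports, neither of which vanishes identically on $\pO$. There are $L$
and $R=2^{-n_1}$ with the following properties. For every $y\in\pO$, one of the two
functions vanishes in $B_{4R}(y)$, and, in suitable coordinates centered at $y$,
\begin{equation}\label{graph}
\Omega\cap B_{4R}=\{x_N>a(x')\}\cap B_{4R},\qquad a(0)=0,\quad{\rm Lip}\,a\le L.
\end{equation}
Put $c_1=1/(4+4L)$. Then $B_{4c_1s}(se_N)\subset\Omega$ for $s\le R$. For a positive
function $v$, let
$$I(s)=\inf_{B_{c_1s}(se_N)}v.$$
We need two lower bounds for $I$. For related growth estimates in $\CC^1$ domains, see
\cite{T}.

\begin{lemme}\label{low1}
There are $c_2,c_3\in(0,1)$, depending only on $N,\lambda,\Lambda,L$, such that every
positive solution of $F(D^2v)=0$ in $\Omega$ satisfies $I(s/2)\ge c_2I(s)$ for $s\le R$.
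If moreover $\theta\le\frac18$ and $b(y,s)\le c_1\theta$, then
$I(\theta s)\ge c_3\theta I(s)$.
\end{lemme}

\begin{lemme}\label{low2}
For every $\theta\in(0,1)$ there is $\lambda=\lambda(\theta,N,L)\in(0,1)$ such that
every positive solution of $\MM^+_{\lambda,1}(D^2v)=0$ in $\Omega$ satisfies, for
$r\le R$,
$$I(\theta r)\ge\frac\theta3\,I(r)\,
\exp\Big(\frac{c_1}2\int_{\theta r}^r\kappa(y,c_1s)\,\frac{ds}s\Big).$$
\end{lemme}

Their proofs are given after the conclusion of the argument. Suppose that (iii) is true
for an operator $F$. Given $y$, let $v$ solve (\ref{hom}) with the one of our two data
which vanishes in $B_{4R}(y)$. Then $v>0$ in $\Omega$ by the Harnack inequality. Only
two functions $v$ occur, and the balls defining $I(R)$ stay in a compact subset of
$\Omega$. So there are $\beta\in(0,1)$ and $K,c>0$, independent of $y$, such that for
$s\le R$
\begin{equation}\label{vv}
I(R)\ge c,\qquad I(s)\le|\nabla v(y)|s+Ks^{1+\beta}\le2Ks,\qquad
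|\nabla v(y)|\,b(y,s)\le Ks^\beta.
\end{equation}
The last inequality is Lemma \ref{grad}.

To prove (G2), suppose that $\sum_{j\le n}b_j(y)<\sigma n$. Split the scales between $R$
and $2^{-n}$ into blocks of $m\ge3$ dyadic steps. At most $2^m\sigma n/c_1$ blocks start
at an index $j$ with $b_j(y)>c_12^{-m}$. In these blocks, and in the last incomplete
one, we use the first inequality of Lemma \ref{low1}. In the others we use the second,
with $\theta=2^{-m}$. This gives
$$I(2^{-n})\ge c'\,2^{-n}\,c_3^{\,n/m}\,c_2^{\,m2^m\sigma n/c_1},$$
with $c'>0$ independent of $n$ and $y$. Choose first $m$, then $\sigma\le\beta/4$, so
that the right hand side is at least $c'2^{-n(1+\beta/2)}$. For $n$ large,
independently of $y$, (\ref{vv}) yields $|\nabla v(y)|\ge\frac12c'2^{-n\beta/2}$, and
then $b_n(y)\le C2^{-n\beta/2}\le2^{-\sigma n}$. This is (G2), and only one operator has
been used.

To prove (G1), fix $\theta$ and take $F=\MM^+_{\lambda,1}$, with $\lambda$ given by
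Lemma \ref{low2}. Iterating that lemma $k$ times and using (\ref{vv}), we get
$$\frac{c_1}2\int_{\theta^kR}^R\kappa(y,c_1s)\,\frac{ds}s\le k\log3+\log(2K/c).$$
Since $\kappa_j(y)\le2\kappa(y,s)$ for $s\in[2^{-j},2^{1-j}]$, it follows that
$$\limsup_{n\to\infty}\ \sup_{y\in\pO}\ \frac1n\sum_{j=1}^n\kappa_j(y)
\le\frac{4\log3}{c_1\log(1/\theta)}.$$
Letting $\theta\to0$ gives (G1). Theorem \ref{th1} is thus reduced to the two lemmas.

\pf{Proof of Lemma \ref{low1}.} The first inequality is the Harnack inequality along a
chain of balls centered on the vertical axis. For the second, rescale so that $s=1$. Let
$\delta=b(y,1)\le c_1\theta$, with direction $e$. For $\theta\le r\le\frac18$ the ball
$B_{4c_1r}(re_N)$ lies in $\Omega\cap B_1$, so $re_N\cdot e\ge4c_1r-\delta$ by
(\ref{in1}). Therefore
$$x\cdot e-\delta\ge c_1r\quad\mbox{and}\quad|x-\delta e|<\tfrac14
\qquad\mbox{for }x\in B_{c_1r}(re_N).$$
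By (\ref{in2}), the half ball $B_{1/2}(\delta e)\cap\{x\cdot e>\delta\}$ lies in
$\Omega$. Since $v\ge c_2^3I(1)$ on $B_{c_1/8}(e_N/8)$, (F2) gives
$v\ge cI(1)(x\cdot e-\delta)$ in the concentric half ball of radius $\frac14$. Hence
$I(\theta)\ge cc_1\theta I(1)$.\fin

\pf{Proof of Lemma \ref{low2}.} Suppose that the inequality fails for $\lambda=1/k$.
After rescaling, we have sets $G_k=\{x_N>a_k(x')\}\cap B_4$, with $a_k$ as in
(\ref{graph}), and positive solutions $v_k$ in $G_k$ such that $I_k(1)=1$ and
\begin{equation}\label{abs2}
I_k(\theta)<\frac\theta3\exp\Big(\frac{c_1}2\int_\theta^1\chi_k(s)\,\frac{ds}s\Big).
\end{equation}
Here $\chi_k(s)$ is the concavity of $G_k$ at the origin and at the scale $c_1s$. We may
assume that $a_k\to a$ locally uniformly. Put $G=\{x_N>a(x')\}\cap B_4$,
$\chi=\limsup_k\chi_k$, and
$$V(x)=\liminf_{k\to\infty,\ z\to x}\min(v_k(z),1),\qquad x\in G.$$
Then $0\le V\le1$ and $V(e_N)=1$. By stability, every test function touching $V$ from
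below has a nonpositive Hessian at the contact point. The inf-convolutions of $V$ are
therefore locally semiconcave with nonpositive Hessian almost everywhere, hence locally
concave. So $V$ is locally concave in $G$. In particular $g(s)=V(se_N)$ is concave and
positive on $(0,1]$.

Let $s\in(0,1)$ be a point where $g$ is differentiable, and let $p$ be a supergradient
of $V$ at $se_N$, so that $p_N=g'(s)$. If $x\in G\cap B_{2c_1s}$, then $s-x_N>L|x'|$,
and the segment from $x$ to $se_N$ lies in $G$. Concavity along this segment gives
$$0\le V(x)\le g(s)-sg'(s)+p\cdot x.$$
Letting $x\to0$ shows that $g(s)-sg'(s)\ge0$. For large $k$, a vertical translation of
length $o(1)$ sends $G_k\cap B_{c_1s}$ into $G\cap B_{2c_1s}$. By the definition of the
concavity we deduce that
$$c_1s\,\chi(s)\,|p|\le g(s)-sg'(s).$$
Since $|p|\ge g'(s)$ and $0\le c_1\chi\le1$, we obtain, for almost every $s$,
$$\frac{g'(s)}{g(s)}\le\frac1{s(1+c_1\chi(s))}\le\frac1s-\frac{c_1\chi(s)}{2s}.$$
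Thus $g(\theta)\ge\theta\exp\big(\frac{c_1}2\int_\theta^1\chi\,\frac{ds}s\big)$. As $V$
is concave and nonnegative in $B_{4c_1\theta}(\theta e_N)$, we have $V\ge g(\theta)/2$
on $\overline B_{c_1\theta}(\theta e_N)$. Hence $\liminf I_k(\theta)\ge g(\theta)/2$.
Since $\limsup\int_\theta^1\chi_k\frac{ds}s\le\int_\theta^1\chi\frac{ds}s$ by Fatou's
lemma, this contradicts (\ref{abs2}).\fin

\begin{rema}\label{ex}\rm
Suppose that $\kappa(y,r)\le Cr^\gamma$, and that for each $y$ there is $\rho_y\ge0$
such that
$$b(y,r)\le Cr^\gamma\ \mbox{ for }r\le c\rho_y,\qquad
b(y,r)\ge c\ \mbox{ for }C\rho_y\le r\le c.$$
Then (G1) and (G2) hold. These properties are local and are preserved by
$\CC^{1,\gamma}$ diffeomorphisms. A convex polytope has them, with $\rho_y$ the distance
from $y$ to the union $\Sigma$ of the faces of dimension $N-2$. Indeed $B_{c\rho_y}(y)$
meets only one facet, so that $b(y,r)=0$ for $r\le c\rho_y$. If $r\ge2\rho_y$, then
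$B_r(y)$ contains a ball of radius $r/2$ centered on $\Sigma$, of which $\Omega$ fills
at most the fraction $\omega/2\pi<\frac12$; this forces $b(y,r)\ge c$.

In a $\CC^1$ domain $b_j\to0$ uniformly, so (G2) means that $b(y,r)\le Cr^\sigma$ for
some $\sigma>0$, that is, the boundary is $\CC^{1,\sigma}$.

Finally, consider a convex domain of $\R^3$ given near the origin by
$x_3>x_1^2+x_2^2+\max(x_1x_2,0)$. At $y=(t,0,t^2)$, for small $t>0$, one has
$ct\le b_n(y)\le Ct$ for all large $n$. Taking $t<\sigma/C$ shows that (G2) fails.
\end{rema}

\section{Proof of Theorem \ref{th2}.}

In this section $\beta_o=\beta$. Each of (a), (b), (c) passes from $F$ to $F_t$ with the
same constants. By the maximum principle, (c) implies (b).

\bigskip
\noindent{\bf (a) implies (E) and (b).} Let $z\in\Omega$, $d=d(z)$, and let $y$ be a
nearest boundary point. Let $w$ be the barrier at $y$ for $t=1$. By comparison
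$w\ge|x-y|^{1+\beta}$ in $\Ob$. The function
$$|x-y|^{1+\beta}+\tfrac\beta4\,d^{\beta-1}(d^2-|x-z|^2)$$
is convex in $B_d(z)$, so by comparison it is at most $w$ in this ball. On the segment
$[y,z]$ this gives $\sup_{\Omega\cap B_r(y)}w\ge\frac\beta4d^\beta r$ for $r\le d$.
Hence $b(y,r)\le\frac{4K}\beta(r/d)^\beta$ for $r\le\min(d,1)$. Taking $r=cd$ with $c$
small, we get $b(y,r)\le\frac14$, which proves (E).

By Corollary \ref{exist}, (\ref{hom}) is solvable. If its solution $v$ is normalized,
with operator $F_t$, then $\pm(v-\ell_y)$ is bounded above by the barrier for
$F_{\pm t}$. So (\ref{prod}) holds with $H=0$, and Theorem \ref{crit} gives (b).

\bigskip
\noindent{\bf (b) implies (a).} Let $w_{y,t}$ solve $F_t(D^2w)=0$ in $\Omega$, with
$w=|x-y|^{1+\beta}$ on $\pO$. By (b) it extends to $\R^N$ with
$\|w_{y,t}\|_{\CC^{1,\beta}}\le C$, uniformly in $y$ and $t$. By comparison
$w_{y,t}\ge|x-y|^{1+\beta}$ in $\Ob$. Lemma \ref{grad}, applied to the difference, gives
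$|\nabla w_{y,t}(y)|\,b(y,r)\le Cr^\beta$. Since
$w_{y,t}\le|\nabla w_{y,t}(y)|r+Cr^{1+\beta}$ in $B_r(y)$, we find
\begin{equation}\label{wb}
\big(b(y,r)+r\big)\sup_{\Omega\cap B_r(y)}w_{y,t}\le Cr^{1+\beta}\qquad\mbox{for }r\le1.
\end{equation}
This proves (a), and therefore also (E).

\bigskip
\noindent{\bf (b) implies (c).} The barriers may have critical points, where the
degenerate equation gives no information. So they cannot be compared directly with $u$.
We overcome this by a blow-up at the contact point.

\medskip
{\bf Claim.} {\em There is $M_o$ such that every normalized solution $u$, with operator
$F_t$, satisfies $u-\ell_y\le M_ow_{y,tM_o}$ in $\Ob$ for all $y\in\pO$.}

\medskip
Applying the Claim to $u$ and $-u$ and using (\ref{wb}), we obtain (\ref{prod}). Then
(c) follows from Theorem \ref{crit}.

\pf{Proof of the Claim.} We write $F$ for $F_t$ and take $y=0$. The function $Mw_{y,M}$
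solves (\ref{hom}) with datum $M|x|^{1+\beta}$. On $\Ob$ it is therefore nondecreasing
in $M>0$, and continuous in $M$ for the uniform norm. Fix $\eta>0$, and let $M$ be the
least number $\ge4$ such that
\begin{equation}\label{slide}
u-\ell_y\le M\big(w_{y,M}-\tfrac12|x|^{1+\beta}\big)+\eta\qquad\mbox{in }\Ob.
\end{equation}
It exists because $w_{y,M}\ge|x|^{1+\beta}$, while $u-\ell_y$ is continuous and vanishes
at $0$. It is enough to bound $M$ independently of $u,t,y,\eta$, and then let
$\eta\to0$.

Suppose that $M\to\infty$ along a sequence, whose index we omit. By minimality, equality
holds in (\ref{slide}) at some $\bar x\in\Ob$. On $\pO$ we have
$u-\ell_y\le\frac M4|x|^{1+\beta}$, so $\bar x\in\Omega$. Let $r=|\bar x|$. Since
$\frac M2r^{1+\beta}\le(u-\ell_y)(\bar x)\le C$, we have $r\to0$. Put
$q=\nabla w_{y,M}(0)$, $G=r^{-1}\Omega$, $\xi=\bar x/r$ and
$$U(x)=\frac{(u-\ell_y)(rx)-\eta-Mrq\cdot x}{Mr^{1+\beta}},\qquad
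W(x)=\frac{w_{y,M}(rx)-rq\cdot x}{r^{1+\beta}}.$$
Let $\tilde F=F_{Mr^{\beta-1}}$. Then $\tilde F(D^2W)=0$ in $G$, and $W$ is bounded in
$\CC^{1,\beta}(\overline B_2)$. By (\ref{scal}) and $\beta\le\bb$, $U$ is an
$\eps$-solution for $\tilde F$, with $\eps\le CHr^{1-\beta}+1/M\to0$. Setting
$V=W-\frac12|x|^{1+\beta}$, we have
$$U\le V\ \mbox{ in }\overline G,\qquad U(\xi)=V(\xi),\qquad
U\le V-\tfrac14|x|^{1+\beta}\ \mbox{ on }\partial G.$$

We check that $\xi$ stays away from $\partial G$. Fix $s\le\frac14$, independent of the
sequence, such that $V$ oscillates by at most $\frac1{32}$ on each ball of radius $s$ in
$B_2$. Let $z\in\partial G$ with $|z-\xi|<s$. Then $|x|\ge\frac12$ in $B_s(z)$. So the
function $U-V(\xi)+\frac1{32}$ is nonpositive on $\partial G\cap B_s(z)$, and it is at
most $1$ in $G\cap B_s(z)$. Lemma \ref{hold} gives $\frac1{32}\le C(|\xi-z|/s)^\mu$, as
required.

Along a subsequence, $\xi\to\xi_\infty$ and a fixed ball $B$ centered at $\xi_\infty$
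lies in all the sets $G\cap B_2$. We may also assume that $\tilde F\to F_\infty$ and
that $W\to W_\infty$ uniformly in $B$, so that $F_\infty(D^2W_\infty)=0$. Let $U^*$ be
the upper limit of $\max(U,-C')$, where $C'$ bounds $|V|$ in $B_2$. By Lemma \ref{stab},
$F_\infty(D^2U^*)\ge0$ in $B$. Moreover $U^*\le W_\infty-\frac12|x|^{1+\beta}$, with
equality at $\xi_\infty$. Let $\ell$ be the affine function tangent to
$-\frac12|x|^{1+\beta}$ at $\xi_\infty$. By strict concavity, $U^*-(W_\infty+\ell)$ has
a strict maximum at $\xi_\infty$. This contradicts the comparison principle for
$F_\infty$.\fin

\bigskip
\noindent{\bf The restrictions on $\beta$.} Suppose that (\ref{est}) holds for $h=0$ and
$\varphi=0$. We may assume that $\overline B_{2R_o}\subset\Omega$, with $R_o\le1$. Let
$0\le\zeta\le1$ be smooth, equal to $1$ in $B_{3/5}$ and to $0$ outside $B_{4/5}$. For
small $r$, the functions $r^{1+\bb}\zeta(x/r)$ solve (\ref{pb}) with uniformly bounded
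right hand sides, and the $\CC^\beta$ seminorm of their gradient is $cr^{\bb-\beta}$.
Hence $\beta\le\bb$.

For the other two restrictions we glue together solutions of the homogeneous equation.

\begin{lemme}\label{glue}
Let $R\le R_o$ and $0<\eta\le1$. Let $v_0=0,v_1,\dots,v_n$ solve $F_t(D^2v)=0$ in
$B_{2R}$, and suppose that, for $2^{-n}R\le|x|\le R$,
$$|v_j|\le|x|^{1+\bb},\qquad|\nabla v_j|\le|x|^{\bb},\qquad
|v_{j+1}-v_j|\le\eta|x|^{1+\bb}.$$
Then $\|v_n\|_{\CC^{1,\beta}(\overline B_{2^{-n}R})}\le C(\eta^{\bb}+R)$, with $C$
independent of $n,R,\eta,t$.
\end{lemme}

Let $v\not\equiv0$ be a bounded solution of $F(D^2v)=0$ in $B_1$, and let
$x_o\in\overline B_{1/2}$. By Lemma \ref{lip}, the function
$v_1(x)=c\,v(x_o+x/(4R_o))/|v|_\infty$ satisfies the hypotheses of Lemma \ref{glue} with
$n=\eta=1$ and $R=R_o$, if $c$ is small. We deduce that
$\|v\|_{\CC^{1,\beta}(\overline B_{1/2})}\le C|v|_\infty$. Hence $\beta\le\beta_F$.

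Suppose now that $\beta=\bb$. Let $v$ solve $F_t(D^2v)=0$ in $B_1$, with
$[\nabla v]_{\CC^\beta(B_1)}\le1$. Subtracting an affine function, we may assume that
$v(0)=0$ and $\nabla v(0)=0$. Put $A=\eta^{-1/(1-\beta)}$ and $R=1/(2A)\le\eta$. For
$1\le s\le A$, the functions $v^s(x)=s^{-2}v(sx)$ solve the same equation in $B_{2R}$,
and
$$|v^s|\le s^{\beta-1}|x|^{1+\beta},\qquad|\nabla v^s|\le|x|^\beta,\qquad
|\partial_sv^s|\le3|x|^{1+\beta}.$$
Apply Lemma \ref{glue} to the chain $0,v^A,\dots,v^1=v$, in which $s$ decreases by steps
of at most $\eta/3$. Its length depends only on $\eta$ and $\beta$. Fixing $\eta$ small,
we get $[\nabla v]_{\CC^\beta(B_\theta)}\le\frac12$, with $\theta\in(0,1)$ independent
of $v$ and $t$. By scaling and iteration,
$[\nabla v]_{\CC^\beta(B_{\theta^k})}\le2^{-k}$. Used around each point, together with
the interior $\CC^{1,\beta}$ estimate just obtained, this gives an interior estimate
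with a larger exponent. Hence $\beta<\beta_F$. To complete the proof of Theorem
\ref{th2}, it remains to give the

\pf{Proof of Lemma \ref{glue}.} We write $F$ for $F_t$. For $0\le j<n$, put
$r_j=2^{-j}R$, $\zeta_j(x)=\zeta(x/r_j)$ and $\eta_j=2\eta r_j^{1+\bb}$. In
$\{r_{j+1}\le|x|\le r_j\}$ define
\begin{align*}
\overline v&=\min\big(v_j+\eta_j\zeta_j,\ v_{j+1}+\eta_j(1-\zeta_j)\big),\\
\underline v&=\max\big(v_j-\eta_j\zeta_j,\ v_{j+1}-\eta_j(1-\zeta_j)\big).
\end{align*}
Then $\underline v\le\overline v$. Both functions equal $v_j$ near the outer sphere and
$v_{j+1}$ near the inner one. Extend them by $0$ outside $B_R$ and by $v_n$ in
$B_{r_n}$; they are bounded by $3R$. Each of the four functions above has gradient at
most $Cr_j^{\bb}$ and satisfies $|F(D^2\cdot)|\le C\eta r_j^{\bb-1}$. Since
$\bb(1+\alpha)=1$, we have in the viscosity sense, with $K=C\eta$,
$$|\nabla\overline v|^\alpha F(D^2\overline v)\le K,\qquad
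|\nabla\underline v|^\alpha F(D^2\underline v)\ge-K\qquad\mbox{in }\Omega.$$
Let $\Theta(s)={\rm sgn}(s)\min(|s|^{1/2},1)$. For small $\delta>0$ consider
\begin{equation}\label{pen}
|\nabla u|^\alpha F(D^2u)=K\,\Theta\Big(\frac{u-\underline v}\delta\Big)
+\delta(u-\underline v)\qquad\mbox{in }\Omega.
\end{equation}
The right hand side is uniformly continuous in $x$ and increases in $u$ at rate at least
$\delta$, so the comparison principle \cite[Theorem 3.3]{CIL} holds. Let $0\le\chi\le1$
be smooth, equal to $1$ in $B_{3R/2}$ and supported in $B_{2R}$. Then
$\overline v+\delta\chi^4$ is a supersolution of (\ref{pen}). Indeed, in $B_{3R/2}$ the
right hand side is at least $K$. Outside $\overline B_R$ it is at least $K\chi^2$,
whereas the left hand side is at most $C(R)\delta\chi^2$. Likewise
$\underline v-\delta\chi^4$ is a subsolution. Both vanish near $\pO$, so Perron's method
\cite[Theorem 4.1]{CIL} gives a continuous solution $u$ between them.

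This $u$ solves (\ref{pb}) with $h=0$, $\varphi=0$ and a continuous $f$ such that
$|f|\le K+C\delta$. Moreover $|u|\le3R+\delta$, and $|u-v_n|\le\delta$ in $B_{r_n}$. We
apply (\ref{est}) and let $\delta\to0$.\fin

\begin{rema}\label{smooth}\rm
Let $\Omega$ be a bounded $\CC^{1,\beta}$ domain, so that $b(y,r)\le Cr^\beta$. Take
$y=0$ with inner normal $e_N$. There is $A$, independent of $y$, such that
$\psi=x_N+2A|x|^{1+\beta}\ge A|x|^{1+\beta}$ in $\Ob$. Let $\Phi(s)=s-Ms^{1+\beta}$ up
to its maximum point $s_M$, and let $\Phi$ be constant afterwards. For $M$ large we have
$\psi\le2|x|$ and $|\nabla\psi|\ge\frac12$ in $\Omega\cap\{\psi<s_M\}$, and in this set
$$\MM^+\big(D^2(\Phi\circ\psi)\big)\le(CA-cM)|x|^{\beta-1}\le0.$$
Elsewhere $\Phi\circ\psi$ is at its maximum, so it is a supersolution in all of
$\Omega$. Since $c|x|^{1+\beta}\le\Phi\circ\psi\le C|x|$, a multiple of it satisfies
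(B$_\beta$) for every $F$ with the given ellipticity constants.
\end{rema}

\pf{Proof of Corollary \ref{poly}.} Here $F_t=F$, $\beta_F=1$, and (\ref{hom}) is
solvable. By Theorem \ref{th2} it suffices to show that (B$_\beta$) is equivalent to
$1+\beta<\pi/\omega$. Let $\Sigma$ and $\rho_y$ be as in Remark \ref{ex}. Around each
face of dimension $N-2$ we use cylindrical coordinates $(\varrho,\vartheta)$ in which
the two adjacent facets are symmetric with respect to $\vartheta=0$. Then
$\Omega\subset\{|\vartheta|<\omega/2\}$.

Suppose that $1+\beta<\gamma<\pi/\omega$. Let $y\in\pO$ and let $z$ be a nearest point
of $\Sigma$. In the coordinates of a face containing $z$, put
$$w=2\big(\rho_y^{1+\beta}+|x-z|^{1+\beta}+A\varrho^{1+\beta}\cos\gamma\vartheta\big)
\ \ge|x-y|^{1+\beta}.$$
Since $\varrho\le|x-z|$, we have
$\Delta w\le C|x-z|^{\beta-1}-cA\varrho^{\beta-1}\le0$ for $A$ large. Moreover
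$w\le C(r+\rho_y)^{1+\beta}$ in $\Omega\cap B_r(y)$, and $b(y,r)=0$ for $r\le c\rho_y$.
This gives (B$_\beta$).

Conversely, suppose that (B$_\beta$) holds and $\gamma:=\pi/\omega\le1+\beta$. Let $y$
be in the relative interior of a face of angle $\omega$. As $b(y,r)\ge c$, the barrier
at $y$ satisfies $w\le C|x-y|^{1+\beta}$. Consider the harmonic function
$$g=\left\{\begin{array}{ll}
\varrho^\gamma\cos\gamma\vartheta&\mbox{if }\gamma<1+\beta,\\
\varrho^\gamma(\vartheta\sin\gamma\vartheta-\log\varrho\,\cos\gamma\vartheta)
&\mbox{if }\gamma=1+\beta.
\end{array}\right.$$
It satisfies $g\le C|x-y|^{1+\beta}$ on $\pO$. Hence $g\le Cw\le C'|x-y|^{1+\beta}$ in
$\Omega$. This is false near $y$ on the ray $\vartheta=0$ issued from $y$ orthogonally
to the face.\fin

\end{document}
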